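\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\paren}[1]{\left(#1\right)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Isotropic partitions and semialgebraic hypergraphs]{Isotropic partitions and semialgebraic hypergraphs: equitable regularity and the sharp Tur\'an and Zarankiewicz exponents}
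\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the regularity, Tur\'an, and Zarankiewicz theorems of Tidor and Yu for $k$-uniform semialgebraic hypergraphs in $\R^d$ of total degree $D$. Their regularity lemma has $\exp((dk)^{O(1)})(D/\epsilon)^d$ parts. We show that $(C(d+\log k)\sqrt k\,D/\epsilon)^d$ parts suffice and that $(c\sqrt{dk}\,D/\epsilon)^d$ can be necessary, where $C,c$ are absolute constants. For $d\geq2$ the partition can be made equitable with $k$ times as many parts, which proves a conjecture of Tidor and Yu. The proof uses a graded form of Forster's isotropic position in place of polynomial partitioning.

Next, for fixed $d,k,D$, we determine up to constant factors the sizes of the complete boxes that edge density $\epsilon$ forces. In particular, the Tur\'an exponent is $k(d+1)/2$; the previous bound was $(k-1)d+1$. It follows that a $K^{(k)}_{u,\ldots,u}$-free semialgebraic hypergraph with parts of size $N$ has $O_{d,k,D}(u^{2/(d+1)}N^{k-2/(d+1)})$ edges. This lowers the exponent of $N$ for all $k\geq3$ and $d\geq2$. It is tight up to a factor of $N^{O(1/u)}$, and so up to a constant once $u\geq\log N$.
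\end{abstract}

\maketitle

\section{Introduction}

Many relations in discrete geometry, such as incidence, orientation, and lying at unit distance, are decided by the signs of a few polynomials. The hypergraphs that record these relations are far more structured than general ones, and this paper measures how much more. We follow the terminology of Tidor and Yu \cite{TY24}.

\begin{definition}
Let $P_1,\ldots,P_k\subset\R^d$ be finite. A $k$-partite $k$-uniform hypergraph $H=(P_1\sqcup\cdots\sqcup P_k,E)$ is \emph{semialgebraic of total degree at most $D$} if there are real polynomials $g_1,\ldots,g_t$ on $\R^{dk}$, with $\sum_\ell\deg g_\ell\leq D$, whose signs at $x\in P_1\times\cdots\times P_k$ determine whether $x\in E$. Its \emph{density} is $|E|/(|P_1|\cdots|P_k|)$.
\end{definition}

\begin{definition}
A \emph{box} is a product $S_1\times\cdots\times S_k$ of nonempty sets $S_i\subseteq P_i$. It is \emph{complete} if it lies in $E$, and \emph{homogeneous} if it is complete or disjoint from $E$. Partitions $\Pi_i$ of the sets $P_i$ form a \emph{homogeneous partition with error $\epsilon$} if the products of parts that are not homogeneous cover at most an $\epsilon$-fraction of $P_1\times\cdots\times P_k$. A partition is \emph{equitable} if its part sizes differ by at most one.
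\end{definition}

\subsection{Regularity lemmas}
Homogeneous partitions of bounded size go back to Alon, Pach, Pinchasi, Radoi\v ci\'c, and Sharir \cite{APPRS05} for graphs and to Fox, Gromov, Lafforgue, Naor, and Pach \cite{FGLNP12} for hypergraphs. Fox, Pach, and Suk \cite{FPS16} made the number of parts polynomial in $1/\epsilon$. Rubin \cite{Rub24b} obtained $O_{d,k,D}(\epsilon^{-d-o(1)})$ parts, and Tidor and Yu \cite[Theorem 1.3]{TY24} obtained $O_{d,k}((D/\epsilon)^d)$, which is optimal for fixed $d$ and $k$. The last two results are \emph{oblivious}: one partition serves every hypergraph on the given vertices.

Tidor and Yu left two questions about their theorem. Its implied constant is $\exp((dk)^{O(1)})$, against a lower bound of $(32d)^{-d}$, and they asked for a better one \cite[Problem 8.1]{TY24}. For equitable partitions and $d\geq2$ they needed $O_{d,k}(D^d\epsilon^{-d-1})$ parts, and they conjectured that the extra $1/\epsilon$ can be removed \cite[Conjecture 8.2]{TY24}. Our first theorem does both.

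\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d,k,D\geq1$ and $0<\epsilon\leq1$, and put
\[K=\paren{\frac{C(d+\log k)\sqrt k\,D}{\epsilon}}^d.\]
Any finite sets $P_1,\ldots,P_k\subset\R^d$ have partitions into at most $K$ parts each that form a homogeneous partition with error $\epsilon$ of every semialgebraic hypergraph on these sets of total degree at most $D$. If $d\geq2$, there are equitable partitions into at most $kK$ parts each with the same property.
\end{theorem}

The base of this power must grow polynomially in both $d$ and $k$, even if the partition may depend on the hypergraph.

\begin{theorem}\label{thm:main-lower}
There is an absolute constant $c>0$ such that for all $d\geq1$, $k\geq2$, $D\geq10$, and $0<\epsilon\leq c$, some $k$-uniform semialgebraic hypergraph in $\R^d$ of total degree at most $D$ has
\[\max_i|\Pi_i|\geq\paren{\frac{c\sqrt{dk}\,D}{\epsilon}}^d\]
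in every homogeneous partition with error $\epsilon$.
\end{theorem}

So the best constant in front of $(D/\epsilon)^d$ is $(dk)^{\Theta(d)}$ as $dk\to\infty$, and for each fixed $d$ it is $k^{d/2+o(1)}$.

\subsection{The Tur\'an and Zarankiewicz problems}
A semialgebraic hypergraph of density $\epsilon$ contains a large complete box. Rubin \cite{Rub24a} found one of relative volume $\Omega_{d,k,D}(\epsilon^{(k-1)d+1})$. Tidor and Yu made the dependence on $D$ explicit and asked for the correct exponent of $\epsilon$, which was known only for $d=1$ \cite[Corollary 1.5 and Question 8.3]{TY24}. We determine all the side lengths that can be guaranteed.

\begin{theorem}\label{thm:turan}
Let $d,k\geq2$ and $0<\epsilon\leq1$.
\begin{enumerate}
\item[(a)] Suppose $\sigma_1,\ldots,\sigma_k>0$ satisfy
\[\sigma_i\leq\epsilon\quad\text{for all }i,\qquad\sigma_i\sigma_j\leq\epsilon^{d+1}\quad\text{for all }i\neq j.\]
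Then every $k$-uniform semialgebraic hypergraph in $\R^d$ of total degree at most $D$ and density at least $\epsilon$ has a complete box with $|S_i|\gtrsim_{d,k}D^{-2d}\sigma_i|P_i|$ for all $i$.
\item[(b)] There is such a hypergraph with $D=4$ in which the relative sizes $\sigma_i=|S_i|/|P_i|$ of every complete box satisfy $\sigma_i\lesssim_{d,k}\epsilon$ and $\sigma_i\sigma_j\lesssim_{d,k}\epsilon^{d+1}$ for all $i\neq j$.
\end{enumerate}
\end{theorem}

Take every $\sigma_i=\epsilon^{(d+1)/2}$ in (a), and multiply over all pairs in (b). This shows that for fixed $D\geq4$ the relative volume that can be guaranteed is $\Theta(\epsilon^{k(d+1)/2})$.

The Zarankiewicz problem asks for the most edges when each part has size $N$ and there is no $K^{(k)}_{u,\ldots,u}$, that is, no complete box with all sides of size $u$. Fox, Pach, Sheffer, Suk, and Zahl \cite{FPSSZ17} treated semialgebraic graphs, and Do \cite{Do18} proved the bound $N^{k-k/((k-1)d+1)+o(1)}$ for hypergraphs. Tidor and Yu removed the $o(1)$ and asked for the true exponent \cite[Theorem 1.6 and Question 8.4]{TY24}. The saving over $N^k$ in these bounds decays from $2/(d+1)$ towards $1/d$ as $k$ grows. We show that it does not decay at all.

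\begin{theorem}\label{thm:zar}
Let $d,k\geq2$.
\begin{enumerate}
\item[(a)] A $K^{(k)}_{u,\ldots,u}$-free semialgebraic hypergraph in $\R^d$ of total degree at most $D$ with parts of size $N$ satisfies
\[|E|\lesssim_{d,k}u^{\frac2{d+1}}D^{\frac{4d}{d+1}}N^{k-\frac2{d+1}}\qquad\text{and}\qquad|E|\lesssim_{d,k,u}D^{\frac{2d}{d+1}}N^{k-\frac2{d+1}}.\]
\item[(b)] If $N$ is large in terms of $d,k$ and $2d+2\leq u\leq N$, there is such a hypergraph with $D=4$ and
\[|E|\gtrsim_{d,k}u^{\frac2{d+1}}N^{k-\frac2{d+1}-\frac7u}.\]
\end{enumerate}
\end{theorem}

Thus $k-2/(d+1)$ is the best exponent that holds for all fixed $u$. For $\log N\leq u\leq N$ and fixed $D\geq4$, the two bounds agree up to a constant. When $k=2$, part (a) of Theorems \ref{thm:turan} and \ref{thm:zar} is essentially in \cite{TY24}, with a better power of $D$; what is new in those parts is the range $k\geq3$.

\subsection{Proof technique and comparison to previous work}
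The proofs in \cite{Rub24b,TY24}, like that of the same-type lemma of Bukh and Vasileuski \cite{BV24}, use polynomial partitioning and bound the number of crossed boxes by a Milnor--Thom-type theorem in $\R^{dk}$. The constant in such a theorem is exponential in $dk$. It multiplies the error, so it is then raised to the $d$-th power in the number of parts.

We bound the error by a trace instead. We map each $P_i$ to a sphere by a normalized Veronese embedding, in a basis chosen to make the second moment matrix diagonal with prescribed entries. This is a graded variant of the isotropic position of Forster \cite{For02}. The zero set of a polynomial of low degree lands in a subspace of small weight, so few tuples can be near it. The parts are then sets of small diameter on the sphere. Counting connected components is needed only to bound the number of these sets, and there a loss of $C^d$ is harmless. That count uses random cuts, in the manner of Haussler \cite{Hau95} and Plan and Vershynin \cite{PV14}. The quantity $D\sqrt k$, and the use of a filtration by degree, are in the spirit of the recent proof of the asymptotic Gotsman--Linial conjecture \cite{OAI26}, though no result of that paper is used. Equitability comes from repartitioning leftover points more and more coarsely, as in Matou\v sek's partition theorem \cite{Mat92}.

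For Theorem \ref{thm:turan} we start from an ordinary polynomial partition. We then subdivide each side of a crossed box in a way that depends on the other sides, using paths of low crossing number in the style of Chazelle and Welzl \cite{CW89}. The resulting boxes do not come from a product partition, and we do not show that most are homogeneous. We show only that changing one coordinate rarely changes adjacency. This gives a box of density $1/2$, to which Theorem \ref{thm:main} applies. For $k=2$, the matching examples are essentially the configurations of points and slabs that Chazelle \cite{Cha89} and Chazelle and Rosenberg \cite{CR96} used for lower bounds in range searching.

\subsection*{Structure of paper}
Section \ref{sec:regularity} states the partitioning theorem and deduces Theorem \ref{thm:main} from it. Section \ref{sec:construction} constructs the partition. Sections \ref{sec:turan} and \ref{sec:zar} prove Theorems \ref{thm:turan}(a) and \ref{thm:zar}(a). All the examples are in Section \ref{sec:lower}, and Section \ref{sec:open} records the gaps that remain.

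\subsection*{Notation}
Both $A\lesssim B$ and $A=O(B)$ mean $A\leq CB$, where $C$ depends only on the subscripts shown, unless stated otherwise. Logarithms are natural, and $[k]=\{1,\ldots,k\}$. We write $Z(f)$ for the real zero set of $f$, and call the components of its complement the \emph{cells} of $f$. For symmetric matrices, $S\preceq W$ means that $W-S$ is positive semidefinite.

\section{Isotropic partitions}\label{sec:regularity}

We begin with a perturbation, as in \cite{BV24,Rub24b}. Call a finite set \emph{generic} if the coordinates of its points are algebraically independent over $\mathbb Q$. Call a representation $g_1,\ldots,g_t$ of a hypergraph \emph{strict} if no $g_\ell$ has a zero in $P_1\times\cdots\times P_k$. Replacing each $g_\ell$ by the pair $g_\ell\pm\tau$, for a small $\tau>0$, makes any representation strict and doubles its total degree. A strict representation defines the same hypergraph after the vertices are moved slightly. There are only finitely many hypergraphs on given vertex sets, so a single small perturbation makes each $P_i$ generic and preserves a chosen strict representation of each of them.

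Say that a polynomial \emph{crosses} a set if it takes both positive and negative values on it. In a strict representation, a box crossed by no $g_\ell$ is homogeneous.

\begin{theorem}[Isotropic partitioning]\label{thm:partition}
There is an absolute constant $C_1\geq1$ with the following property. Given $d,k\geq1$, one can assign to each generic set $R\subset\R^d$ and each $0<\lambda\leq1$ a partition $\Pi(R,\lambda)$ of $R$ into at most
\[\paren{C_1(d+\log k)\sqrt k/\lambda}^d\]
parts so that the following holds. For all generic $R_1,\ldots,R_k$, all $\lambda_1,\ldots,\lambda_k\in(0,1]$, and every polynomial $g$ on $\R^{dk}$, the boxes $\pi_1\times\cdots\times\pi_k$ with $\pi_i\in\Pi(R_i,\lambda_i)$ that are crossed by $g$ cover at most a fraction
\[22\deg g\cdot\max_i\lambda_i\]
of $R_1\times\cdots\times R_k$.
\end{theorem}

This is proved in the next section. The freedom to use different $\lambda_i$ is what gives equitability.

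\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that each $P_i$ is generic and consider only strict representations of total degree at most $2D$. Put $\lambda=\epsilon/(44e^3D)$ and $K_0=(C_1(d+\log k)\sqrt k/\lambda)^d$. Summing over the defining polynomials, the partitions $\Pi(P_i,\lambda)$ have error at most $44D\lambda\leq\epsilon$. This proves the first assertion.

Now let $d\geq2$. Fix $i$ and write $N=|P_i|$. List the part sizes of an equitable partition of $N$ points into $\min\{N,\lceil4kK_0\rceil\}$ parts. Each size $s$ on the list satisfies $s-1\leq N/(4kK_0)$. We form parts of these sizes in rounds $j=0,1,\ldots$. Let $R_{i,j}$ be the set of points unused before round $j$, so that $R_{i,0}=P_i$, and put $\lambda^{(j)}=2^{j/d}\lambda$.

If $\lambda^{(j)}>1$, split $R_{i,j}$ arbitrarily into parts of the remaining sizes and stop. Otherwise consider $\Pi(R_{i,j},\lambda^{(j)})$, which has at most $2^{-j}K_0$ members. As long as the list is not exhausted and some member has at least as many unused points as the next size on the list, form a part of that size inside that member. When this is no longer possible, each member has at most $N/(4kK_0)$ unused points. Hence
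\[|R_{i,j}|\leq\frac{2^{-j}}k|P_i|\qquad\text{for all }j\geq1.\]

Consider the boxes whose $i$-th side was formed in round $j_i$, for each $i$. By Theorem \ref{thm:partition}, those that are not homogeneous cover at most a fraction $44D\max_i\lambda^{(j_i)}$ of $\prod_iR_{i,j_i}$. (If some $\lambda^{(j_i)}>1$, this bound is trivial.) Since $d\geq2$, we have $\max_i\lambda^{(j_i)}\leq\lambda\prod_i2^{j_i/2}$. Summing over $(j_1,\ldots,j_k)$, the error is at most
\[44D\lambda\paren{1+\frac1k\sum_{j\geq1}2^{-j/2}}^k\leq44e^3D\lambda=\epsilon.\]
Finally, $\lceil4kK_0\rceil\leq kK$ if $C$ is large enough.
\end{proof}

\section{Constructing the partition}\label{sec:construction}

\subsection{A graded isotropic position}
List the monomials of degree at most $n$ in $d$ variables as $v_1,\ldots,v_M$, in order of nondecreasing degree, and put $v=(v_1,\ldots,v_M)^\top$. A \emph{graded embedding of degree $n$} is a map
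\[\phi(x)=\frac{p(x)}{\|p(x)\|},\qquad p=Tv,\]
where $T$ is an invertible lower triangular real matrix. Since $p_1$ is a nonzero constant, $\phi$ is continuous on all of $\R^d$. With equal weights, the next lemma is an approximate form of Forster's theorem \cite{For02}.

\begin{lemma}\label{lem:forster}
Let $R\subset\R^d$ be generic with $|R|\geq M$. Let $w_1\geq\cdots\geq w_M>0$ have sum $1$, and let $\delta>0$. Then some graded embedding of degree $n$ satisfies
\[\EE_{x\in R}\,\phi(x)\phi(x)^\top\preceq(1+\delta)\diag(w).\]
\end{lemma}

\begin{proof}
For invertible lower triangular $T$, put
\[F(T)=\EE_{x\in R}\log\|Tv(x)\|-\sum_jw_j\log|T_{jj}|.\]
We first show that $F$ is bounded below. Let $X\subseteq R$ have size $r\leq M$. Hadamard's inequality, applied to the first $r$ coordinates, gives
\[\prod_{x\in X}\|Tv(x)\|\geq\big|\det(v_j(x))_{j\leq r,\,x\in X}\big|\prod_{j\leq r}|T_{jj}|.\]
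The determinant is nonzero because $R$ is generic. Taking logarithms and averaging over $X$, we get
\[\EE_{x\in R}\log\|Tv(x)\|\geq\frac1r\sum_{j\leq r}\log|T_{jj}|-O_{R,n}(1).\]
Multiply by $r(w_r-w_{r+1})$, where $w_{M+1}=0$, and sum over $r$. These multipliers are nonnegative with sum $1$, and the result is $F(T)\geq-O_{R,n}(1)$.

Given a small $t>0$, choose $T$ with $F(T)\leq\inf F+t^2$, and let $S=\EE\,\phi\phi^\top$ for the corresponding $\phi$. If $L$ is lower triangular with operator norm at most $1$, then
\[F((I\pm tL)T)=F(T)\pm t\tr\big(L(S-\diag(w))\big)+O(t^2),\]
with an absolute implied constant because $\|\phi\|=1$. So the trace is $O(t)$. Taking $L$ to be a matrix unit and using symmetry, every entry of $S-\diag(w)$ is $O(t)$. Since $w_M>0$, a small enough $t$ proves the lemma.
\end{proof}

\subsection{Covering by sets of small diameter}
The next lemma uses three standard results.
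\begin{itemize}
\item (Warren \cite[Theorem 2]{War68}.) If $m\geq d$ and $\Delta\geq1$, the complement in $\R^d$ of the zero sets of $m$ polynomials of degree at most $\Delta$ has at most $(C\Delta m/d)^d$ components, where $C$ is absolute.
\item (Dudley; see \cite[Theorem 8.1.3]{Ver18}.) If a set $\Theta$ of unit vectors is covered by $\mathcal N(t)$ sets of diameter at most $t$, for each $t>0$, then its Gaussian width $w(\Theta)=\EE\sup_{\theta\in\Theta}\langle\xi,\theta\rangle$ is $O(\int_0^2\sqrt{\log\mathcal N(t)}\,dt)$. Here $\xi$ is a standard Gaussian vector.
\item (Gordon \cite{Gor88}.) If $\Gamma$ has $s$ rows and independent standard Gaussian entries, then $\inf_{\theta\in\Theta}\|\Gamma\theta\|\geq\sqrt{s-1}-w(\Theta)-2$ with probability at least $1/2$.
\end{itemize}
It is essential that the bound below does not involve $M$.

\begin{lemma}\label{lem:cover}
Let $\phi$ be a graded embedding of degree $n\geq1$, and let $0<\eta\leq1$. Then $\R^d$ has a partition into at most $(Cn/\eta)^d$ sets, with $C$ absolute, such that any two points of the same set lie in a connected set $\gamma\subseteq\R^d$ with $\diam\phi(\gamma)\leq\eta$.
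\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be the infimum of $\diam\phi(\gamma)$ over connected sets $\gamma$ containing $x$ and $y$. This is a pseudometric, and $\rho(x,y)\geq\|\phi(x)-\phi(y)\|$. Call a set $r$-separated if its pairwise $\rho$-distances exceed $r$, and let $N(r)$ be the largest size of such a set. It suffices to show that $N(r_0)\leq(Cn/r_0)^d$ for $r_0=\eta/3$, since we can then assign each point to a nearest point of a maximal $r_0$-separated set.

\emph{Choosing a scale.} We first need a crude bound. Given a finite $r$-separated set $X$ with $r\leq1$, choose $O(\sqrt M/r)$ numbers $t$ that cut $[-1,1]$ into intervals shorter than $r/\sqrt M$, such that none of the polynomials $p_j^2-t^2\|p\|^2$ vanishes at a point of $X$. Each component of the complement of their zero sets contains at most one point of $X$. By Warren's theorem, $N(r)\lesssim_{d,n}r^{-d}$.

Therefore $r^{2d}N(r)$ attains a maximum over $r\in\{r_0,r_0/2,r_0/4,\ldots\}$. Fix such an $r$. Then
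\begin{equation}\label{eq:doubling}
N(2^{-j}r)\leq4^{jd}N(r)\qquad\text{for all }j\geq1,
\end{equation}
and $N(r_0)\leq(r/r_0)^{2d}N(r)$. So it suffices to prove that $N(r)\leq(Cn/r)^d$.

Let $X$ be $r$-separated of size $N(r)$, and let $B_x$ be the closed $\rho$-ball of radius $r/4$ about $x\in X$. Points in different balls are more than $r/2$ apart. For $j\geq1$, let $Y_j$ be a maximal $2^{-j}r$-separated subset of $\bigcup_xB_x$. Every point of $B_x$ is then within $2^{-j}r$ of $Y_j\cap B_x$. By \eqref{eq:doubling} and Markov's inequality, at least half of the $x\in X$ satisfy
\[|Y_j\cap B_x|\leq2^{j+1}4^{jd}\leq16^{jd}\qquad\text{for all }j\geq1.\]
Call these points \emph{good}.

\emph{The boundary around a good point.} Put $a=r/8$. For good $x$, let $U_x$ be the component containing $x$ of the open set $\{y:\|\phi(y)-\phi(x)\|<a\}$. Its closure is connected and has image of diameter at most $2a$, so it lies in $B_x$. Each $y\in\partial U_x$ has $\|\phi(y)-\phi(x)\|=a$, and hence
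\begin{equation}\label{eq:boundary}
\phi(y)-\phi(x)=a'\theta(y)-\frac{a^2}2\phi(x),\qquad a'=a\sqrt{1-a^2/4}\geq0.9a,
\end{equation}
where $\theta(y)$ is a unit vector orthogonal to $\phi(x)$. For each $j\geq1$, the set $\Theta_x=\theta(\partial U_x)$ is covered by $16^{jd}$ sets of diameter at most $18\cdot2^{-j}$. Dudley's bound gives $w(\Theta_x)=O(\sqrt d)$. (If $\partial U_x$ is empty, the conditions on it below are vacuous.)

\emph{Random cuts.} Let $\Gamma$ be a standard Gaussian $s\times M$ matrix, where $s$ is $d$ times a large absolute constant. By Gordon's theorem, with probability at least $1/2$ every $\theta\in\Theta_x$ has $\|\Gamma\theta\|\geq\sqrt s/2$, and so $\|\Gamma\theta\|_\infty\geq1/2$. This event depends only on the restriction of $\Gamma$ to $\phi(x)^\perp$. It is therefore independent of the event $\|\Gamma\phi(x)\|_\infty\leq1$, which has probability at least $2^{-s}$. Call $x$ \emph{isolated} if both occur. In that case \eqref{eq:boundary} and $a\leq1/8$ give
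\begin{equation}\label{eq:far}
\|\Gamma\phi(y)-\Gamma\phi(x)\|_\infty\geq0.45a-a^2/2>a/3\qquad\text{for all }y\in\partial U_x.
\end{equation}

Consider the $O(d/r)$ polynomials
\[(\Gamma p)_l^2-t^2\|p\|^2,\qquad l\in[s],\quad t\in\tfrac a3\mathbb Z\cap[0,2].\]
Each has degree at most $2n$, and almost surely none vanishes at a point of $X$. Let $x$ be isolated, and let $\Omega$ be its component in the complement of their zero sets. On $\Omega$, each coordinate of $\Gamma\phi$ stays between two consecutive multiples of $a/3$. By \eqref{eq:far}, $\Omega$ misses $\partial U_x$, so $\Omega\subseteq U_x\subseteq B_x$. Different isolated points thus lie in different components, and by Warren's theorem there are at most $(C'n/r)^d$ of them. Their expected number is at least $2^{-s-2}N(r)$. Since $s=O(d)$, the lemma follows.
\end{proof}

\subsection{Bounding the crossed boxes}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
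Given $R$ and $\lambda$, put
\[n=4\left\lceil\frac{2d+\log k}\lambda\right\rceil,\qquad M=\binom{n+d}d\leq(2n)^d.\]
If $|R|<M$, let $\Pi(R,\lambda)$ consist of singletons. Otherwise give each monomial $x^\alpha$ with $|\alpha|\leq n$ a weight $w_\alpha$ proportional to $e^{-\lambda|\alpha|}$, with total weight $1$. Take $\phi$ from Lemma \ref{lem:forster} with $\delta=1/k$, and let $\Pi(R,\lambda)$ be the restriction to $R$ of the partition from Lemma \ref{lem:cover} with $\eta=k^{-1/2}$. In both cases the number of parts is as claimed.

The highest degrees carry little weight:
\begin{equation}\label{eq:tail}
\sum_{|\alpha|>n-\Delta}w_\alpha\leq\frac{\lambda\Delta}k\qquad\text{for all integers }1\leq\Delta\leq1/\lambda.
\end{equation}
Indeed, the total weight $b_j$ in degree $j$ is proportional to $\binom{j+d-1}{d-1}e^{-\lambda j}$. If $3n/4\leq j\leq n$ and $n/4\leq j'\leq n/2$, then $b_j\leq4^de^{-\lambda n/4}b_{j'}\leq b_{j'}/k$. Averaging over $j'$ gives $b_j\leq4/(nk)\leq\lambda/k$. Since $\Delta\leq n/4$, this proves \eqref{eq:tail}.

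Now let $R_i$, $\lambda_i$, and $g$ be given. If some of the $R_i$ fall under the singleton case, fix those coordinates and average over them at the end. This does not raise the degree of $g$, and the argument below works just as well with fewer than $k$ factors. So assume that no $R_i$ does. Write $\Delta=\deg g$ and $\lambda=\max_i\lambda_i$. We may assume that $1\leq\Delta\leq1/\lambda$, as the claim is otherwise trivial.

Let $n_i$ and $\phi_i$ be the data for $R_i$, and put
\[\Psi(x)=\phi_1(x_1)\otimes\cdots\otimes\phi_k(x_k).\]
Its coordinates are indexed by the set $\cA$ of exponents $\alpha=(\alpha_1,\ldots,\alpha_k)$ with $|\alpha_i|\leq n_i$. Up to a common positive factor, they are linearly independent polynomials $p_\alpha(x)$, each a product of one basis polynomial from each factor. Put $\omega(\alpha)=\sum_i\lambda_i|\alpha_i|$. For $x$ uniform in $R_1\times\cdots\times R_k$,
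\begin{equation}\label{eq:moment}
\EE\,\Psi(x)\Psi(x)^\top\preceq(1+1/k)^kW\preceq eW,
\end{equation}
where $W$ is diagonal with trace $1$ and entries proportional to $e^{-\omega(\alpha)}$.

Let $J\subseteq\R^{\cA}$ be the space of vectors $c$ for which $g$ divides $\sum_\alpha c_\alpha p_\alpha$, and let $\Lambda$ be the orthogonal projection onto $J$. We claim that
\begin{equation}\label{eq:trace}
\tr(W\Lambda)\geq1-2\lambda\Delta.
\end{equation}
For $t\geq0$, let $\cA_t=\{\alpha\in\cA:\omega(\alpha)\leq t\}$. Since the embeddings are graded, $p_\alpha$ involves only monomials $x^\beta$ with $|\beta_i|\leq|\alpha_i|$ for all $i$. By counting dimensions, $\{p_\alpha:\alpha\in\cA_t\}$ and $\{x^\alpha:\alpha\in\cA_t\}$ have the same span. Let $\cA'$ be the set of $\beta$ with $|\beta_i|\leq n_i-\Delta$ for all $i$. The polynomials $gx^\beta$ with $\beta\in\cA'$ and $\omega(\beta)\leq t-\lambda\Delta$ are independent and lie in that span. Therefore
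\[\sum_{\alpha\in\cA_t}\Lambda_{\alpha\alpha}\geq\dim(J\cap\R^{\cA_t})\geq\#\{\beta\in\cA':\omega(\beta)+\lambda\Delta\leq t\}.\]
For the first inequality, compute the left side in an orthonormal basis of $\R^{\cA_t}$ that extends one of $J\cap\R^{\cA_t}$. Integrating against $e^{-t}\,dt$ over $[0,\infty)$ gives
\[\sum_{\alpha\in\cA}e^{-\omega(\alpha)}\Lambda_{\alpha\alpha}\geq e^{-\lambda\Delta}\sum_{\beta\in\cA'}e^{-\omega(\beta)}.\]
Normalizing and applying \eqref{eq:tail} in each factor, we get $\tr(W\Lambda)\geq e^{-\lambda\Delta}(1-\lambda\Delta/k)^k$. This implies \eqref{eq:trace}.

Finally, let $x$ lie in a crossed box. Either $g(x)=0$, or the box has a point $y$ where $g$ has the opposite sign. In the latter case, join $x_i$ to $y_i$ by a connected set $\gamma_i$ as in Lemma \ref{lem:cover}; then $g$ has a zero on the connected set $\prod_i\gamma_i$. In both cases there is a point $z\in Z(g)$ with $\|\phi_i(z_i)-\phi_i(x_i)\|\leq k^{-1/2}$ for all $i$. The unit vector $\Psi(z)$ is orthogonal to $J$, so
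\[\|(I-\Lambda)\Psi(x)\|\geq\langle\Psi(x),\Psi(z)\rangle\geq\paren{1-\frac1{2k}}^k\geq\frac12.\]
On the other hand, \eqref{eq:moment} and \eqref{eq:trace} give $\EE\|(I-\Lambda)\Psi(x)\|^2\leq2e\lambda\Delta$. The crossed boxes therefore cover a fraction at most $8e\lambda\Delta\leq22\lambda\Delta$.
\end{proof}

\section{Tur\'an results}\label{sec:turan}

In this section and the next, $d,k\geq2$ and implied constants may depend on $d$ and $k$. We deduce Theorem \ref{thm:turan}(a) from the following statement. Call a box \emph{dense} if at least half of its tuples are edges.

\begin{proposition}\label{prop:dense}
Let $0<b\leq a\leq1$ and $\epsilon=ab$. Every $k$-uniform semialgebraic hypergraph in $\R^d$ of total degree at most $D$ and density at least $\epsilon$ has a dense box with
\[|S_i|\gtrsim\epsilon b^{d-1}D^{-d}|P_i|\quad\text{for }i<k,\qquad|S_k|\gtrsim\epsilon a^{d-1}D^{-d}|P_k|.\]
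\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:turan}(a)]
Assume that $\sigma_k$ is the largest of the $\sigma_i$. Put $a=\max\{\sqrt\epsilon,(\sigma_k/\epsilon)^{1/(d-1)}\}$ and $b=\epsilon/a$. Then $b\leq a\leq1$ and $\sigma_k\leq\epsilon a^{d-1}$, while $\sigma_i\leq\min\{\sigma_k,\epsilon^{d+1}/\sigma_k\}\leq\epsilon b^{d-1}$ for $i<k$. Apply the equitable form of Theorem \ref{thm:main}, with error $1/4$, to the dense box from Proposition \ref{prop:dense}. Some edge lies in a homogeneous product of parts. That product is complete, and its $i$-th side has size $\gtrsim D^{-d}|S_i|$.
\end{proof}

We use the following facts, valid for every real $A\geq1$.
\begin{itemize}
\item (Guth and Katz \cite[Theorem 4.1]{GK15}.) For finite $P\subset\R^d$ there is a nonzero polynomial $f$ of degree at most $A$ each of whose cells contains $O(|P|/A^d)$ points of $P$. We call $f$ a \emph{partitioning polynomial} with parameter $A$. If $P$ is generic, then $|P\cap Z(f)|<\binom{\lfloor A\rfloor+d}d\lesssim A^d$.
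\item (Warren \cite{War68}; Barone and Basu \cite[Theorem 1.1]{BB12}.) A nonzero polynomial of degree at most $A$ in $m$ variables has $O_m(A^m)$ cells, and the zero set of a nonzero polynomial $g$ meets $O_m(\deg g\cdot A^{m-1})$ of them.
\end{itemize}

The next lemma cuts the cells of a given polynomial into large blocks of vertices with similar neighborhoods.

\begin{lemma}\label{lem:blocks}
Let $P\subset\R^d$ and $Y\subset\R^m$ be finite and nonempty. Let $g_1,\ldots,g_t$ be polynomials with $\sum_\ell\deg g_\ell\leq D$ and no zeros in $P\times Y$. For $x,x'\in P$, let $\delta(x,x')$ be the fraction of $y\in Y$ for which some $g_\ell(\cdot,y)$ has different signs at $x$ and $x'$. Let $B\geq1$, let $f$ be a nonzero polynomial on $\R^d$ of degree at most $B$, and let $s$ be a positive integer.

Then there are numbers $m_\Omega\geq0$, indexed by the cells $\Omega$ of $f$, with $\sum_\Omega m_\Omega\lesssim B^d$ and the following property. Whenever $|P\cap\Omega|\geq s$, the set $P\cap\Omega$ has a partition into blocks $\beta$ of size at least $s$ with
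\[\sum_\beta|\beta|\diam_\delta\beta\lesssim\frac DB\paren{|P\cap\Omega|+sm_\Omega}.\]
\end{lemma}

\begin{proof}
Let $y\in Y$ be uniform, and let $\tau$ be uniform in a tiny interval about $0$. For $x,x'\in\R^d$, let $\delta(x,x')$ be the probability that some $g_\ell(\cdot,y)-\tau$ has different signs at $x$ and $x'$. This extends $\delta$ to a pseudometric on $\R^d$. It is continuous, because almost surely none of these polynomials vanishes at a given point.

Put $r=C'D/B$ for a large constant $C'$. Call a finite set $X\subset\R^d\setminus Z(f)$ \emph{spread} if any two of its points in the same cell of $f$ are at distance more than $r$. We claim that every spread set has size $O(B^d)$. By continuity we may assume that $X$ is generic. Let $h$ be a partitioning polynomial for $X$ with parameter $B$. The product $fh$ has $O(B^d)$ cells and vanishes at $O(B^d)$ points of $X$. So if $|X|/B^d$ is large, we can find at least $|X|/4$ disjoint pairs in $X$, each inside a cell of $fh$. Almost surely the polynomials $g_\ell(\cdot,y)-\tau$ are nonzero. Their zero sets then meet $O(DB^{d-1})$ cells of $h$, so they separate $O(D|X|/B)$ of the pairs. Taking expectations, some pair is at distance $O(D/B)$. This is a contradiction if $C'$ is large.

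Let $X$ be a maximal spread set, and put $m_\Omega=|X\cap\Omega|$. The sets $\{z\in\Omega:\delta(z,x)\leq r\}$, for $x\in X\cap\Omega$, are relatively closed and cover the connected set $\Omega$. Their intersection graph is therefore connected, and $X\cap\Omega$ has a spanning tree with edges of length at most $2r$. In depth-first order, the points of $X\cap\Omega$ form a path of length at most $4rm_\Omega$.

Assign each point of $P\cap\Omega$ to a point of this path within distance $r$. Sort $P\cap\Omega$ accordingly, and cut it into consecutive blocks with sizes in $[s,2s)$. The diameter of a block is at most $2r$ plus the length of the subpath that it spans, and these subpaths share no edges. Hence $\sum_\beta|\beta|\diam_\delta\beta\leq2r|P\cap\Omega|+8rsm_\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
After doubling $D$, we may assume that the representation of $H$ is strict. A \emph{blowup} of $H$ replaces every vertex by the same number of nearby points. It has the same strict representation, and we may take it to be generic. Write $\mu_i$ for the uniform probability measure on the $i$-th vertex set, and $\mu$ for the product measure. For a small $c=c(d,k)>0$, we show that some blowup of $H$ has a dense box with
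\begin{equation}\label{eq:goal}
\mu_i(S_i)\geq\sigma:=c\epsilon b^{d-1}D^{-d}\quad\text{for }i<k,\qquad\mu_k(S_k)\geq c\epsilon a^{d-1}D^{-d}.
\end{equation}

This suffices. Indeed, let $w_i(x)\in[0,1]$ be the fraction of the copies of $x\in P_i$ that lie in $S_i$. Then $\sum_x(1_E(x)-\frac12)\prod_iw_i(x_i)\geq0$, and the sum is linear in each $w_i$. For each $i$ in turn, replace $w_i$ by the indicator of the $\max\{1,\lfloor\|w_i\|_1\rfloor\}$ vertices with the largest coefficients. The sum stays nonnegative, so we obtain a dense box in $H$ with at least half the relative sizes.

We prove \eqref{eq:goal} by induction on $\lfloor\log_2(1/\epsilon)\rfloor$. Put
\[A=D/a,\qquad B=C_0D/b\geq A,\]
where $C_0=C_0(d,k)$ is large and $c$ is small in terms of $C_0$. Replace $H$ by a large generic blowup, so that $s_i=\lceil\sigma|P_i|\rceil\leq2\sigma|P_i|$. Let $f_i$ be a partitioning polynomial for $P_i$ with parameter $A$. Let $Z_k=P_k\cap Z(f_k)$; then $\mu_k(Z_k)\leq\epsilon/(2k)$ if the blowup is large enough. For $i<k$, let $Z_i$ consist of the points of $P_i$ that lie on $Z(f_i)$ or in a cell with fewer than $s_i$ points. Then
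\[\mu_i(Z_i)\lesssim\sigma A^d=ca(b/a)^d\leq c,\]
so we may assume that $\mu_i(Z_i)\leq(2k)^{-3}$.

\emph{Step 1: small cells.} This step follows the density increment in \cite[Section 4]{TY24}. Suppose that for some $i<k$ the edges meeting $Z_i$ have measure at least $\epsilon/(2k)$. Replacing $P_i$ by $Z_i$ gives a hypergraph of density at least $L\epsilon$, where $L=1/(2k\mu_i(Z_i))\geq4k^2$. In particular $L\epsilon\leq1$, so this cannot happen in the base case $\epsilon>1/2$. Put $a'=\min\{1,\sqrt L\,a\}$ and $b'=L\epsilon/a'$. Then $a'\geq a$ and $\sqrt L\,b\leq b'\leq a'\leq1$. Apply the inductive hypothesis with $a',b'$. Measured in the whole $i$-th vertex set, the $i$-th side of the resulting box has size at least
\[\mu_i(Z_i)\cdot L\cdot L^{(d-1)/2}\sigma\geq\frac{\sqrt L}{2k}\sigma\geq\sigma.\]
The bounds on the other sides have only improved, so \eqref{eq:goal} holds.

We may therefore assume that the edges avoiding all of $Z_1,\ldots,Z_k$ have measure at least $\epsilon/2$. These edges lie in \emph{coarse boxes} $Q=Q_1\times\cdots\times Q_k$, where $Q_i$ is a nonempty intersection of $P_i\setminus Z_i$ with a cell of $f_i$. Write $Q_{-i}$ for the product of the sides other than $Q_i$, and $\mu(Q_{-i})=\prod_{j\neq i}\mu_j(Q_j)$. Call $Q$ \emph{crossed} if some $g_\ell$ crosses it. Distinct coarse boxes lie in distinct cells of $\prod_if_i(x_i)$, so $O(DA^{dk-1})$ of them are crossed. Since $\mu_i(Q_i)\lesssim A^{-d}$,
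\begin{equation}\label{eq:crossed}
\sum_{Q\text{ crossed}}\mu(Q)\lesssim a,\qquad\sum_{Q\text{ crossed}}\mu(Q_{-k})\lesssim DA^{d-1}=\frac{D^d}{a^{d-1}}.
\end{equation}

\emph{Step 2: uncrossed boxes.} An uncrossed coarse box that contains an edge is complete. If these boxes have total measure at least $\epsilon/4$, then by averaging some $Q_1\times\cdots\times Q_{k-1}\times S_k$ is complete with $\mu_k(S_k)\geq\epsilon/4$. As $\mu_i(Q_i)\geq\sigma$, this gives \eqref{eq:goal}. So assume that the edges in crossed boxes have measure at least $\epsilon/4$.

\emph{Step 3: crossed boxes.} For each $i<k$ and each possible $Q_{-i}$, apply Lemma \ref{lem:blocks} to $P_i$, $f_i$, $s_i$, and $B$, with $Y=Q_{-i}$. Given a crossed box $Q$, divide each $Q_i$ with $i<k$ into the blocks that belong to $Q_{-i}$, and divide $Q_k$ into single points. This partitions $Q$ into \emph{fine boxes} $F$. Let $e_F$ be the edge density of $F$.

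Two independent uniform points of $F$ disagree about membership in $E$ with probability $2e_F(1-e_F)$. Pass from one to the other by changing one coordinate at a time, as in the Efron--Stein inequality. This gives
\[\sum_F2e_F(1-e_F)\mu(F)\leq\sum_{i<k}I_i,\]
where $I_i$ is the probability that a $\mu$-random $x$ lies in a crossed box and that resampling $x_i$ within its block changes $1_E(x)$. Conditional on $x\in Q$, the other coordinates are uniform in $Q_{-i}$ and independent of the old and new values of $x_i$. Hence, with $\delta$ the pseudometric that belongs to $Q_{-i}$,
\[I_i\leq\sum_{Q\text{ crossed}}\frac{\mu(Q_{-i})}{|P_i|}\sum_{\beta\subseteq Q_i}|\beta|\diam_\delta\beta\lesssim\frac DB\paren{\sum_{Q\text{ crossed}}\mu(Q)+\sigma B^d}.\]
Here we used that $\sum_\Omega m_\Omega\lesssim B^d$ for each fixed $Q_{-i}$, and that the weights $\mu(Q_{-i})$ of the distinct $Q_{-i}$ sum to at most $1$. Now $D/B=b/C_0$ and $\sigma B^d=cC_0^da$. By \eqref{eq:crossed}, $I_i\lesssim\epsilon(1+cC_0^d)/C_0$, so our choice of constants gives $\sum_{i<k}I_i\leq\epsilon/8$.

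If $e_F<1/2$, then $e_F\leq2e_F(1-e_F)$. So the edges in fine boxes that are not dense have measure at most $\epsilon/8$, and the dense fine boxes have total measure at least $\epsilon/8$. Group them by their coarse box $Q$ and their first $k-1$ sides. The union of a group is a dense box $\beta_1\times\cdots\times\beta_{k-1}\times S_k$. By \eqref{eq:crossed}, the sum of $\prod_{i<k}\mu_i(\beta_i)$ over all groups is $O(D^d/a^{d-1})$. Some group therefore has $\mu_k(S_k)\gtrsim\epsilon a^{d-1}D^{-d}$, with an implied constant independent of $c$. Since $\mu_i(\beta_i)\geq\sigma$, this proves \eqref{eq:goal}.
\end{proof}

\section{The Zarankiewicz problem}\label{sec:zar}

Theorem \ref{thm:turan} gives a bound for parts of any sizes.

\begin{corollary}\label{cor:zar}
Let $H$ be a $k$-uniform semialgebraic hypergraph in $\R^d$ of total degree at most $D$ with no complete box of side lengths $u_1,\ldots,u_k$. Put $\theta_i=D^{2d}u_i/|P_i|$. Then
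\[|E|\lesssim|P_1|\cdots|P_k|\paren{\sum_i\theta_i+\sum_{i<j}(\theta_i\theta_j)^{\frac1{d+1}}}.\]
\end{corollary}

\begin{proof}
If the density exceeds $C$ times the expression in parentheses, then Theorem \ref{thm:turan}(a) applies with $\sigma_i=C\theta_i$. For large $C$ it gives a complete box with $|S_i|\geq u_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zar}(a)]
Let $\epsilon$ be the density and $\theta=D^{2d}u/N$. Corollary \ref{cor:zar} and the trivial bound $\epsilon\leq1$ give $\epsilon\lesssim\theta^{2/(d+1)}$, which is the first estimate. For the second, Proposition \ref{prop:dense} with $a=b=\sqrt\epsilon$ gives a dense box whose sides have size $\gtrsim\epsilon^{(d+1)/2}D^{-d}N$. By a theorem of Erd\H os \cite{Erd64}, a dense box whose sides are all large enough in terms of $k$ and $u$ contains $K^{(k)}_{u,\ldots,u}$. Hence $\epsilon^{(d+1)/2}D^{-d}N\lesssim_u1$.
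\end{proof}

Tidor and Yu also conjectured \cite[Conjecture 8.5]{TY24} that in this setting
\begin{equation}\label{eq:conj}
\epsilon^{(k-1)d+1}\lesssim(u/N)^kD^{kd}.
\end{equation}
The equitable form of Theorem \ref{thm:main}, with error $\epsilon/2$, gives $\epsilon^d\lesssim uD^d/N$. Multiply the $(k-2)$-th power of this by $\epsilon^{d+1}\lesssim(uD^{2d}/N)^2$. The result is
\[\epsilon^{(k-1)d+1}\lesssim(u/N)^kD^{(k+2)d},\]
which has the conjectured dependence on $u$ and $N$ but a larger power of $D$.

\section{Lower bound constructions}\label{sec:lower}

\subsection{The number of parts}
Constants in this subsection are absolute. As in \cite[Section 7]{TY24}, we use a pattern of thresholds that is far from each of its translates.

\begin{lemma}\label{lem:pattern}
For each integer $m\geq1$ there is a union $I\subseteq[0,1)$ of intervals $[j/m,(j+1)/m)$ such that $I\setminus(I+h)$ has length $\gtrsim\min\{1,m|h|\}$ for every $h\in\R$.
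\end{lemma}

\begin{proof}
This length is half that of $I\triangle(I+h)$. It is even in $h$ and linear between consecutive multiples of $1/m$. So we need $J\subseteq\{0,\ldots,m-1\}$ with $|J\triangle(J+s)|\gtrsim m$ for all integers $s\geq1$, and it suffices to consider $s\leq m$. For bounded $m$ take $J=\{0\}$. Otherwise choose $J$ uniformly at random. For fixed $s$, the $m$ bits $1_J(j)+1_J(j+s)\bmod2$, with $0\leq j<m$, are independent and uniform. By Hoeffding's inequality, with probability at least $1-me^{-m/8}>0$ we have $|J\triangle(J+s)|\geq m/4$ for all $s\leq m$.
\end{proof}

\begin{example}\label{ex:regularity}
Take $I$ from Lemma \ref{lem:pattern} with $m=\lfloor(D-6)/4\rfloor$. Tile $[-1,1]^d$ by cubes of a tiny side length $\gamma$, and let each of $P_1,\ldots,P_{k-1}$ be the set of their centers. Write the last vertex as $x_k=y/t$, where $y$ is a unit vector and $1\leq t\leq6$. Put $X=(x_1+\cdots+x_{k-1})/\sqrt k$ and $F=\langle y,X\rangle$, and declare $x$ an edge if $F+t-3\in I$.

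We have $F+t=(\langle x_k,X\rangle+1)/\|x_k\|$. So adjacency is determined by the signs of $\langle x_k,X\rangle+1$ and of $(\langle x_k,X\rangle+1)^2-(3+j/m)^2\|x_k\|^2$ for $0\leq j\leq m$. The total degree is $4m+6\leq D$.

It remains to choose $P_k$. Let $y$ and $t$ be independent and uniform. The neighborhood of $x_k$ in $P_1\times\cdots\times P_{k-1}$ takes finitely many values. Choose a finite $P_k$ in which the frequency of each value is at least half of its probability.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main-lower}]
Take a homogeneous partition of Example \ref{ex:regularity} with error $\epsilon$, and let $K=\max_i|\Pi_i|$. We may assume that $K\leq(\sqrt{dk}D/\epsilon)^d$. Let $x_1,\ldots,x_{k-1},y,t$ be independent and uniform, and let $\pi_i$ be the part containing $x_i$. By the choice of $P_k$, the probability that $\pi_1\times\cdots\times\pi_{k-1}\times\{y/t\}$ contains both an edge and a non-edge is at most $2\epsilon$.

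With probability at least $0.9$ we have $|\pi_i|\geq|P_i|/(10K)$. Given such a part, let $G$ be the convex hull of its cubes, and let $w_G(y)$ be the width of $G$ in direction $y$. Write $\kappa_d\leq(C/\sqrt d)^d$ for the volume of the unit ball. The Blaschke--Santal\'o inequality (see \cite{Sch14}) states that $\vol(L)\vol(L^\circ)\leq\kappa_d^2$ for every origin-symmetric convex body $L$ with polar $L^\circ$. Since $w_G$ is the support function of $G-G$,
\[\EE_y\,w_G(y)^{-d}=\frac{\vol((G-G)^\circ)}{\kappa_d}\leq\frac{\kappa_d}{\vol G}\leq10K\kappa_d.\]
By Markov's inequality, $w_G(y)\gtrsim\sqrt dK^{-1/d}$ with probability at least $0.9$. The width of $\pi_i$ itself is smaller by at most $\gamma\sqrt d$, which is negligible if $\gamma$ is small in terms of $d,k,D,\epsilon$.

So each $\pi_i$ has width $\gtrsim\sqrt dK^{-1/d}$ in direction $y$ with probability at least $0.8$. With probability at least $0.6$, this holds for at least half of the indices $i<k$. Also $\EE F^2\leq1$, so $|F|\leq2$ with probability at least $0.75$. Both events occur with probability at least $0.35$, and neither involves $t$. When they do, there is a point of $\pi_1\times\cdots\times\pi_{k-1}$, chosen independently of $t$, at which $\langle y,X\rangle$ takes a value $F'$ with $|F-F'|\gtrsim\sqrt{dk}\,K^{-1/d}$.

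As $t$ runs over $[1,6]$, the number $F+t-3$ covers $[0,1]$. By Lemma \ref{lem:pattern}, the probability over $t$ that $F+t-3\in I$ and $F'+t-3\notin I$ is $\gtrsim\min\{1,m|F-F'|\}$. Therefore
\[\epsilon\gtrsim\min\{1,D\sqrt{dk}\,K^{-1/d}\},\]
and for $\epsilon$ below an absolute constant this is the claimed bound.
\end{proof}

\subsection{Complete boxes}
Constants may now depend on $d$ and $k$. The same example proves both remaining statements.

\begin{example}\label{ex:slab}
Let each $P_i$ consist of $N$ independent uniform points of $[-1,1]^d$, and write $x_i=(\xi_i,t_i)\in\R^{d-1}\times\R$. Given $0<\delta\leq1$, declare $x$ an edge if $|G(x)|\leq\delta$, where
\[G(x)=\sum_it_i+\sum_{i<j}\langle\xi_i,\xi_j\rangle.\]
The polynomials $G\pm\delta$ have total degree $4$. The expected density is at least $c_0\delta$ for some $c_0=c_0(d,k)>0$. Indeed, $|G-t_1|\leq1/2$ with probability $\gtrsim1$, and then the choice of $t_1$ gives an edge with probability at least $\delta/2$.
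\end{example}

For $x\in\R^d$ write $\hat x=(x,1)$. For finite $S\subset\R^d$, let $V(S)$ be the maximum of $|\det(\hat z_0,\ldots,\hat z_d)|$ over $z_0,\ldots,z_d\in S$.

\begin{lemma}\label{lem:det}
Every complete box in Example \ref{ex:slab} satisfies $V(S_i)\lesssim\delta$ and $V(S_i)V(S_j)\leq(d+1)!\,\delta^{d+1}$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Fixing a point in every side but $S_i$ confines $S_i$ to a convex subset of the cube of volume at most $2^d\delta$. This gives the first bound. Now fix a point in every side but $S_i$ and $S_j$. For some vector $\zeta$ and some number $h$,
\[G=\langle\xi_i+\zeta,\xi_j+\zeta\rangle+t_i+t_j+h=\hat x_i^\top L\hat x_j,\]
where $L$ is a matrix of determinant $-1$. Choose $d+1$ points attaining $V(S_i)$ and $d+1$ points attaining $V(S_j)$. The matrix of values of $G$ on these pairs has determinant $\pm V(S_i)V(S_j)$, and its entries lie in $[-\delta,\delta]$.
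\end{proof}

Almost surely, any $d+1$ points of $P_i$ are affinely independent. If $S\subseteq P_i$ has more than $d$ points and $z_0,\ldots,z_d$ attain $V(S)$, then Cramer's rule gives
\begin{equation}\label{eq:parallelepiped}
S\subseteq z_0+\sum_{l=1}^d[-1,1](z_l-z_0).
\end{equation}
This parallelepiped covers at most a fraction $V(S)$ of the cube. It is determined by $d+1$ points of $P_i$, and the other points are independent of these.

\begin{proof}[Proof of Theorem \ref{thm:turan}(b)]
If $\epsilon>c_0/2$, the complete hypergraph will do. Otherwise take $\delta=2\epsilon/c_0$ and let $N\to\infty$. With probability tending to $1$, the density is at least $\epsilon$. By Hoeffding's inequality and a union bound over the at most $kN^{d+1}$ parallelepipeds \eqref{eq:parallelepiped}, with probability tending to $1$ every nonempty $S\subseteq P_i$ has $|S|/N\leq V(S)+\epsilon^{d+1}$. Now apply Lemma \ref{lem:det}.
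\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zar}(b)]
Put $m=u-d-1\geq u/2$ and
\[\nu=\frac m{eN}N^{-(d+3)/m}.\]
Given $d+1$ points of $P_i$ with determinant at most $\nu$ in absolute value, their parallelepiped contains $m$ further points of $P_i$ with probability at most $\binom Nm\nu^m\leq N^{-d-3}$. So by \eqref{eq:parallelepiped}, with probability at least $1-k/N^2$, every $u$-element subset $S$ of every $P_i$ has $V(S)>\nu$.

Define $\delta$ by $(d+1)!\,\delta^{d+1}=\nu^2$. On this event, Lemma \ref{lem:det} shows that Example \ref{ex:slab} is $K^{(k)}_{u,\ldots,u}$-free. Since $4(d+3)/(d+1)\leq7$,
\[\delta\gtrsim(u/N)^{\frac2{d+1}}N^{-\frac7u}\geq N^{-11/6}.\]
For large $N$ the failure probability is thus at most $c_0\delta/2$. The expected density is at least $c_0\delta$, so some outcome in the event has density at least $c_0\delta/2$.
\end{proof}

\section{Open problems}\label{sec:open}

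Theorems \ref{thm:main} and \ref{thm:main-lower} determine the logarithm of the best constant up to a constant factor, but they do not match: their bases differ by a factor of order $(d+\log k)/\sqrt d$. We were not able to close this gap, and we expect the lower bound to be the truth.

\begin{conjecture}
The first assertion of Theorem \ref{thm:main} holds with $K=(C\sqrt{dk}\,D/\epsilon)^d$.
\end{conjecture}

The proof of Theorem \ref{thm:turan}(a) loses a factor of $D^d$ in finding a dense box, and another in passing to a complete one. Avoiding the second loss would prove \eqref{eq:conj} in full.

\begin{question}
Does Theorem \ref{thm:turan}(a) hold with $D^{-d}$ in place of $D^{-2d}$?
\end{question}

Finally, Theorem \ref{thm:zar} leaves a gap of $O(1/u)$ in the exponent for each fixed $u$.

\begin{question}
For $d\geq3$, is the exponent $k-2/(d+1)$ attained for some fixed $u$ and $D$?
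\end{question}

\begin{thebibliography}{99}

\bibitem{APPRS05} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v ci\'c, and M. Sharir, \emph{Crossing patterns of semi-algebraic sets}, J. Combin. Theory Ser. A \textbf{111} (2005), 310--326.

\bibitem{BB12} S. Barone and S. Basu, \emph{Refined bounds on the number of connected components of sign conditions on a variety}, Discrete Comput. Geom. \textbf{47} (2012), 577--597.

\bibitem{BV24} B. Bukh and A. Vasileuski, \emph{New bounds for the same-type lemma}, arXiv:2309.10731.

\bibitem{Cha89} B. Chazelle, \emph{Lower bounds on the complexity of polytope range searching}, J. Amer. Math. Soc. \textbf{2} (1989), 637--666.

\bibitem{CR96} B. Chazelle and B. Rosenberg, \emph{Simplex range reporting on a pointer machine}, Comput. Geom. \textbf{5} (1996), 237--247.

\bibitem{CW89} B. Chazelle and E. Welzl, \emph{Quasi-optimal range searching in spaces of finite VC-dimension}, Discrete Comput. Geom. \textbf{4} (1989), 467--489.

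\bibitem{Do18} T. Do, \emph{Zarankiewicz's problem for semi-algebraic hypergraphs}, J. Combin. Theory Ser. A \textbf{158} (2018), 621--642.

\bibitem{Erd64} P. Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{For02} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem{FGLNP12} J. Fox, M. Gromov, V. Lafforgue, A. Naor, and J. Pach, \emph{Overlap properties of geometric expanders}, J. Reine Angew. Math. \textbf{671} (2012), 49--83.

\bibitem{FPSSZ17} J. Fox, J. Pach, A. Sheffer, A. Suk, and J. Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 1785--1810.

\bibitem{FPS16} J. Fox, J. Pach, and A. Suk, \emph{A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing}, SIAM J. Comput. \textbf{45} (2016), 2199--2223.

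\bibitem{Gor88} Y. Gordon, \emph{On Milman's inequality and random subspaces which escape through a mesh in $\R^n$}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1317, Springer, 1988, 84--106.

\bibitem{GK15} L. Guth and N. H. Katz, \emph{On the Erd\H os distinct distances problem in the plane}, Ann. of Math. (2) \textbf{181} (2015), 155--190.

\bibitem{Hau95} D. Haussler, \emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension}, J. Combin. Theory Ser. A \textbf{69} (1995), 217--232.

\bibitem{Mat92} J. Matou\v sek, \emph{Efficient partition trees}, Discrete Comput. Geom. \textbf{8} (1992), 315--334.

\bibitem{OAI26} OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{PV14} Y. Plan and R. Vershynin, \emph{Dimension reduction by random hyperplane tessellations}, Discrete Comput. Geom. \textbf{51} (2014), 438--461.

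\bibitem{Rub24a} N. Rubin, \emph{Improved bounds for point selections and halving hyperplanes in higher dimensions}, arXiv:2403.00412.

\bibitem{Rub24b} N. Rubin, \emph{An efficient regularity lemma for semi-algebraic hypergraphs}, arXiv:2407.15518.

\bibitem{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{TY24} J. Tidor and H.-H. H. Yu, \emph{Multilevel polynomial partitioning and semialgebraic hypergraphs: regularity, Tur\'an, and Zarankiewicz results}, arXiv:2407.20221.

\bibitem{Ver18} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{War68} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\end{thebibliography}

\end{document}
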